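\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Bt}{\mathrm{B}^{\mathrm{tail}}}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}

\title{The cone of tails of Betti diagrams over a graded complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

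\begin{document}

\begin{abstract}
Erman and Sam asked for the cone spanned by the Betti diagrams of high syzygies over a graded complete intersection. We determine its closure in every codimension, for equations of arbitrary degrees, and over any field. It is cut out by a divisibility condition on the Poincar\'e series and by explicit inequalities along the two edges of the diagram. When the smallest and the largest degree each occur once, every solution that is strict at infinity comes from a module, up to a multiple. In codimension two with distinct degrees, this holds for every solution.
\end{abstract}

\maketitle

\section{Introduction}

Boij--S\"oderberg theory classifies the Betti diagrams of graded modules over a polynomial ring up to scalar multiple \cite{BS,EFW,ES}. The classification extends to modules of finite projective dimension over many other rings \cite{EE,IMW}. For infinite resolutions much less is known. The cone of Betti diagrams has been computed for a few rings of small dimension \cite{BBEG,KS,GS}; see \cite{AJK} for recent work. Since infinite resolutions often become regular only after some initial steps, Erman and Sam proposed to study their tails instead. They posed the problem of describing the cone $\Bt(R)$ of Betti diagrams of sufficiently high syzygies over a graded complete intersection $R$ \cite[Problem~3.3]{ErS}.

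For a hypersurface this amounts to describing the diagrams of matrix factorizations, which was done in \cite[Corollary~3.5]{BBEG} when the characteristic does not divide the degree. In higher codimension, Poincar\'e series are rational \cite{Gu} and high syzygies come from higher matrix factorizations \cite{EP}. These results do not say which diagrams occur, and we know of no published description of the cone. In this paper we describe its closure for all graded complete intersections.

Let $\kk$ be a field, let $S=\kk[x_1,\dots,x_n]$ be standard graded, and let $R=S/(f_1,\dots,f_c)$, where $f_1,\dots,f_c$ is a regular sequence of forms of degrees
\[
2\leq a:=d_1\leq d_2\leq\cdots\leq d_c=:b .
\]
Modules are finitely generated and graded. We identify a diagram $(v_{i,j})$ with the series $\sum v_{i,j}s^it^j$, so the Betti diagram $\beta_{i,j}(M)=\dim_\kk\Tor_i^R(M,\kk)_j$ becomes the graded Poincar\'e series of $M$. Set $A:=\QQ[s^{\pm1},t^{\pm1}]$. The \defi{tail} of a diagram is its class in
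\[
\VV:=\QQ[t^{\pm1}]((s))\big/A,
\]
and $\Bt(R)\subseteq\VV$ is the set of nonnegative rational multiples of tails of Betti diagrams. It is a convex cone. The meaning of ``sufficiently high'' is left open in \cite{ErS}. By identifying diagrams that agree in all large columns, we avoid having to fix one.

We first give the equations. For $1\leq i\leq c$ and $T\subseteq[c]:=\{1,\dots,c\}$, set
\[
\xi_i:=\begin{cases} st&\text{if }d_i=2,\\ s^2t^{d_i}&\text{if }d_i\geq3,\end{cases}
\qquad D_T:=\prod_{i\in T}(1-\xi_i),\qquad D:=D_{[c]}.
\]
Let $c'$ be the number of indices with $d_i\geq 3$, and define
\[
\WW:=\bigl\{\,p/D \ \big|\ p\in A \text{ and } (1-t)^{c'}\text{ divides }p(-1,t)\,\bigr\}\subseteq\VV .
\]

The inequalities live on the two edges of the wedge that a diagram occupies. Put $I_-:=\{i\mid d_i=a\}$, $I_+:=\{i\mid d_i=b\}$, and $m_\pm:=|I_\pm|$. The \defi{lower edge} and the \defi{upper edge} of $v\in\WW$ are the arrays indexed by $\ZZ^2$ with entries
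\[
v^-_{i,j}:=\lim_{\nu\to\infty}\frac{v_{i+2\nu,\,j+a\nu}}{\nu^{m_--1}},
\qquad
v^+_{i,j}:=\lim_{\nu\to\infty}\frac{v_{i+2\nu,\,j+b\nu}}{\nu^{m_+-1}}.
\]
These limits exist, and the following sums are finite (see \S\ref{sec:ineq}):
\[
\gamma^-_{i,k}(v):=\sum_{j\leq k}v^-_{i,j}-\sum_{j\leq k+1}v^-_{i+1,j},
\qquad
\gamma^+_{i,k}(v):=\sum_{j>k+1}v^+_{i+1,j}-\sum_{j>k}v^+_{i,j}.
\]
Let $F$ be the cone of all $v\in\WW$ such that
\[
v^-_{i,k}\geq0,\qquad v^+_{i,k}\geq0,\qquad \gamma^-_{i,k}(v)\geq0,\qquad \gamma^+_{i,k}(v)\geq0
\qquad\text{for all }i,k\in\ZZ .
\]
Our main result says that $F$ is the closure of $\Bt(R)$.

\begin{thm}\label{thm:closure}
Let $R$ be any graded complete intersection. For $v\in\VV$, the following are equivalent:
\begin{enumerate}
\item $v\in F$;
\item there is $v_0\in\Bt(R)$ such that $v+\varepsilon v_0\in\Bt(R)$ for every rational $\varepsilon>0$.
\end{enumerate}
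In particular, every linear inequality that holds on $\Bt(R)$ also holds on $F$. Moreover, the linear span of $\Bt(R)$ is $\WW$.
\end{thm}

For most choices of degrees we can remove the perturbation. Suppose that $a<b$, and put $\ell:=c-m_-$. The numbers $v^-_{i,k}$ and $\gamma^-_{i,k}(v)$ grow at most like $k^{\ell-1}$. We call $v\in\WW$ \defi{strict at infinity} if there is $\delta>0$ such that, for $i=0,1$ and all $k\gg0$,
\[
v^-_{i,k}\geq\delta k^{\ell-1}\qquad\text{and, when } a\geq3,\qquad\gamma^-_{i,k}(v)\geq\delta k^{\ell-1}.
\]
By \eqref{eq:limit} below, this amounts to finitely many strict linear inequalities.

\begin{thm}\label{thm:exact}
Suppose that $c\geq2$, $d_1<d_2$, and $d_{c-1}<d_c$.
\begin{enumerate}
\item Every $v\in F$ that is strict at infinity lies in $\Bt(R)$.
\item If $c=2$, then $\Bt(R)=F$.
\end{enumerate}
\end{thm}

Two features of the answer are not visible for hypersurfaces. First, only the extreme degrees $a$ and $b$ produce inequalities. An equation of intermediate degree does restrict the modules whose resolutions grow only along that degree, but these restrictions disappear in the closure. Second, and for the same reason, $\Bt(R)$ need not be closed; see Example~\ref{ex:middle}. Apart from Theorem~\ref{thm:exact}, we do not determine which boundary points of $F$ are realized.

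The inequalities come from Eisenbud's operators \cite{Ei}. To realize diagrams, we build resolutions from tensor products of $N$-complexes and then argue by order of growth. We first match the leading term of a given tail. Terms of lower order are then absorbed by a packing argument for monomials. What remains is supported on the two edges, where the problem becomes the one for hypersurfaces.

In \S\ref{sec:ineq} we show that $\Bt(R)\subseteq F$, and in \S\ref{sec:construct} we construct the resolutions we need. The theorems are proved in \S\ref{sec:decomp}, and \S\ref{sec:examples} gives two examples. Appendix~\ref{sec:boxes} contains the combinatorics of monomials.

\section{Equations and inequalities for tails}\label{sec:ineq}

Extending $\kk$ preserves Betti diagrams, and restricting scalars along a finite field extension multiplies them by its degree. We may therefore assume that $\kk$ is algebraically closed.

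Consider the ideals $\fm:=(1+s,\,1-t)$ and $\fa:=(1+s,\,(1-t)^{c'})$ of $A$. Then $D\in\fa$, and a tail $p/D$ lies in $\WW$ if and only if $p\in\fa$. The \defi{lower weight} of $s^it^j$ is $2j-ai$, and its \defi{upper weight} is $bi-2j$. The monomial $\xi_i$ has lower weight zero if $i\in I_-$ and positive lower weight otherwise. The same holds for upper weights and $I_+$.

For $p\in A$, let $[p]$ be the doubly infinite array $\sum_{\nu\in\ZZ}\xi_1^\nu p$. In a fixed lower weight, only finitely many monomials in the $\xi_i$ with $i\notin I_-$ contribute to $p/D$. Expanding $(1-\xi_1)^{-m_-}$ therefore gives
\begin{equation}\label{eq:edge}
(p/D)^-=\kappa\,[p]\prod_{i\notin I_-}\frac1{1-t^{d_i-a}},
\end{equation}
where $\kappa>0$ is independent of $p$. There is an analogous formula for the upper edge, with $\xi_c$ in place of $\xi_1$. In particular, the edges exist, and in each column $v^-_{i,j}=0$ for $j\ll0$ and $v^+_{i,j}=0$ for $j\gg0$.

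Let $M$ be an $R$-module with minimal free resolution $(G,\partial)$. Lift $\partial$ to a map $\widetilde\partial$ of graded free $S$-modules, and write
\[
\widetilde\partial^{\,2}=f_1\tau_1+\dots+f_c\tau_c
\]
with each $\tau_i$ homogeneous. The transposes of the maps $\tau_i\otimes\kk$ are commuting operators $\chi_i$ on $E:=\Ext_R(M,\kk)$, and $E$ is finitely generated over $\kk[\chi_1,\dots,\chi_c]$; see \cite{Gu,Ei} and \cite[\S9.1]{Av}. We grade $E$ so that $\dim E^i_j=\beta_{i,j}(M)$. Then $\chi_i$ has bidegree $(2,d_i)$.

The first lemma is a graded form of known facts. For total Betti numbers, the role of the quadrics is studied in \cite{ASY}.

\begin{lemma}\label{lem:equations}
We have $\Bt(R)\subseteq\WW$.
\end{lemma}

\begin{proof}
By Sj\"odin's theorem (\cite{Sj}, see also \cite[\S10.2]{Av}), $\Ext_R(\kk,\kk)$ is the Clifford algebra over $\kk[\chi_1,\dots,\chi_c]$ of the quadratic form $\pm\sum_{d_i=2}\chi_if_i$ on the dual of $S_1$. The $\chi_i$ act on $E$ through this algebra \cite{AS}.

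Choose a subspace of $S_1^*$ of dimension $c-c'$ on which the quadrics among the $f_i$ have no common zero other than the origin. Their restrictions define an artinian complete intersection of quadrics $R'$, which is Koszul. Hence $\Lambda:=\Ext_{R'}(\kk,\kk)$ has finite global dimension and Hilbert series $(1-st)^{-(c-c')}$. Sj\"odin's theorem for $R'$ shows that $\Lambda$ is noetherian and gives a map of bigraded algebras
\[
\Lambda[\chi_i\mid d_i\geq3]\longrightarrow\Ext_R(\kk,\kk).
\]
The source has Hilbert series $1/D$. The module $E$ is finitely generated over it, so it has a finite bigraded free resolution. Thus $\beta(M)=p/D$ with $p\in A$.

Setting $s=-1$ in $\beta(M)$ gives the quotient of Hilbert series $H_M(t)/H_R(t)$, which has no pole at $t=1$. Since $D(-1,t)$ vanishes there to order $c'$, we get $p\in\fa$.
\end{proof}

\begin{lemma}\label{lem:inequalities}
We have $\Bt(R)\subseteq F$.
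\end{lemma}

\begin{proof}
Let $v=\beta(M)$. Its edges are clearly nonnegative.

Let $\chi=\sum\lambda_i\chi_i$ with $\lambda_i\in\kk$. We claim that every submatrix of $\widetilde\partial^{\,2}$ has rank at least that of the corresponding submatrix of the transpose of $\chi$. Indeed, a minor of $\widetilde\partial^{\,2}$ equals $\Phi(f_1,\dots,f_c)$, where the form $\Phi\in S[y_1,\dots,y_c]$ is the same minor of $\sum y_i\tau_i$. If $\Phi(f)=0$, then the coefficients of $\Phi$ lie in $(f)$, because $f$ is a regular sequence. So the minor of $\sum\lambda_i\tau_i\otimes\kk$ vanishes too.

For the lower edge, fix $i$ and $k$, and put $i'=i+2\nu$ and $k'=k+a\nu$. The part of $E$ of lower weight at most a given constant is finitely generated over $\kk[\chi_l\mid l\in I_-]$. So a general linear combination $\chi$ of these operators is injective on that part in all large cohomological degrees. By the claim, for $\nu\gg0$ the restriction of
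\[
\widetilde\partial^{\,2}\colon\widetilde G_{i'+1}\to\widetilde G_{i'-1}
\]
to the generators of degree at most $k'+1$ has rank at least $\sum_{j\leq k'+1-a}v_{i'-1,j}$. By minimality, this restriction factors through the summand of $\widetilde G_{i'}$ generated in degrees at most $k'$. Hence
\[
\sum_{j\leq k'}v_{i',j}\ \geq\sum_{j\leq k'+1-a}v_{i'-1,j}.
\]
Divide by $\nu^{m_--1}$ and let $\nu\to\infty$. Since $v^-_{i-1,j-a}=v^-_{i+1,j}$, we obtain $\gamma^-_{i,k}(v)\geq0$.

For the upper edge, put $k'=k+b\nu$ and use a general combination of the $\chi_l$ with $l\in I_+$. For $\nu\gg0$, the rows of $\widetilde\partial^{\,2}\colon\widetilde G_{i'+2}\to\widetilde G_{i'}$ indexed by generators of degree greater than $k'$ are then linearly independent. The map given by these rows factors through the quotient of $\widetilde G_{i'+1}$ by its generators of degree at most $k'+1$. Thus $\sum_{j>k'+1}v_{i'+1,j}\geq\sum_{j>k'}v_{i',j}$, and in the limit $\gamma^+_{i,k}(v)\geq0$.
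\end{proof}

\section{Resolutions from $N$-complexes}\label{sec:construct}

For $J\subseteq[c]$, set $R_J:=\kk[u_i\mid i\in J]/(u_i^{d_i}\mid i\in J)$. By a \defi{model} over $R_J$ we mean a bounded below minimal complex of finitely generated graded free $R_J$-modules that is exact in all large degrees.

\begin{defn}
We say that $q\in A$ is \defi{$J$-admissible} if, for every $T\subseteq J$, some positive multiple of $q/D_T$ is the Betti diagram of a model over $R_J$. When $J=[c]$, we simply call $q$ \defi{admissible}.
\end{defn}

This condition is preserved by nonnegative rational combinations and by multiplication by Laurent monomials. Tensoring models over $\kk$ shows that, for disjoint $J$ and $J'$, the product of a $J$-admissible and a $J'$-admissible polynomial is $(J\cup J')$-admissible.

We use the following standard fact twice. Let $\zeta\in\kk$ be a root of the $N$th cyclotomic polynomial. Then the Gaussian binomial coefficients $\binom Nk_\zeta$ vanish for $0<k<N$, so
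\begin{equation}\label{eq:qbinom}
YX=\zeta^{\pm1}XY\quad\text{implies}\quad (X+Y)^N=X^N+Y^N .
\end{equation}

The next lemma moves models to $R$ by means of the linear matrix factorizations of Backelin, Herzog, and Sanders \cite{BHS}. For $c=1$ these are used in the same way in \cite[Corollary~3.5]{BBEG}.

\begin{lemma}\label{lem:transfer}
If $q$ is $J$-admissible and $T\subseteq J$, then $q/D_T\in\Bt(R)$.
\end{lemma}

\begin{proof}
For every form $f$ of degree $d$ there is a matrix $U$ of linear forms with $U^d=f\cdot\mathrm{id}$, acting with degree one on a $\ZZ/d$-graded free module. For a single term, take a cyclic shift weighted by its linear factors. If $U$ and $U'$ work for $f$ and $f'$, then $U\otimes1+\zeta^{\deg}\otimes U'$ works for $f+f'$, by \eqref{eq:qbinom} with $N=d$.

Tensoring over $i$, we get commuting linear matrices $U_i$ on $W=S^\rho$ with $U_i^{d_i}=f_i$. They make $W$ a graded $\kk[u_1,\dots,u_c]$-module. The sequence $u_1,\dots,u_c$ is $W$-regular because its powers $f_1,\dots,f_c$ are. So $W$ is free over $\kk[u_1,\dots,u_c]$, and $W/(f)W=R^\rho$ is free over $R_{[c]}$ and hence over $R_J$. Tensoring a model over $R_J$ with $R^\rho$ gives a minimal complex $G$ of free $R$-modules that is exact in large degrees and has $\rho$ times the original diagram.

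For $i\gg0$, the cokernel of $G_{i+1}\to G_i$ is maximal Cohen--Macaulay. Since $R$ is Gorenstein, it is an $i$th syzygy of some graded module $M$. Then $M$ and $G$ have the same Betti numbers beyond column $i$.
\end{proof}

We now construct admissible polynomials using Kapranov's tensor product of $N$-complexes \cite{Ka}.

\begin{lemma}\label{lem:Ncomplex}
Let $J\subseteq[c]$ be nonempty with $N:=\min_{i\in J}d_i\geq3$, and let $0<r<N$. Write $(1+z+\dots+z^{N-1})^{|J|}=\sum_k h_kz^k$. Then
\[
q_{J,r}:=N^{1-|J|}\sum_{\nu\geq0}\bigl(h_{N\nu}+h_{N\nu+r}\,st^r\bigr)(s^2t^N)^\nu
\]
is $J$-admissible, and $q_{J,r}\equiv1+st^r$ modulo $1-s^2t^N$.
\end{lemma}

\begin{proof}
The congruence holds because the $h_k$ in each residue class modulo $N$ sum to $N^{|J|-1}$.

Fix $T\subseteq J$. For $i\in J$ and $k\in\ZZ$, put $e_i(k):=k+(d_i-N)\lfloor k/N\rfloor$. This function is strictly increasing, and $e_i(k+N)=e_i(k)+d_i$. Define sequences $(C_i,\partial_i)$ of free $R_{\{i\}}$-modules as follows.
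\begin{itemize}
\item For $i\in T$, there is one generator of degree $e_i(k)$ in each position $k\geq0$. The map $\partial_i$ from position $k$ to position $k-1$ is multiplication by $u_i^{e_i(k)-e_i(k-1)}$.
\item For $i\notin T$, keep only the positions $0\leq k<N$, and let $\partial_i=0$.
\end{itemize}
In both cases $\partial_i^N=0$. For $i\in T$ and $j\gg0$, the degree $j$ part of $C_i$ is one-dimensional in the $N$ consecutive positions with $j-d_i<e_i(k)\leq j$ and zero elsewhere. It is a single Jordan block for $\partial_i$. Thus, as a vector space with an operator, every $C_i$ is the direct sum of a finite-dimensional part and of graded Jordan blocks of size $N$.

On $C:=\bigotimes_{i\in J}C_i$, define
\[
\partial:=\sum_{i\in J}K\otimes\cdots\otimes K\otimes\partial_i\otimes1\otimes\cdots\otimes1,
\]
where $K$ is multiplication by $\zeta^k$ in position $k$. By \eqref{eq:qbinom}, $\partial^N=0$. Let $G_{2\nu}$ and $G_{2\nu+1}$ be the parts of $C$ in total positions $N\nu$ and $N\nu+r$. With the alternating maps $\partial^r$ and $\partial^{N-r}$, they form a minimal complex $G$ of free $R_J$-modules.

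The decompositions of the $C_i$ split $C$ into one finite-dimensional summand and further summands in which some factor, say the $i$th, is a sum of Jordan blocks of size $N$. Filter such a summand by the total position in the other factors. On the associated graded space, $\partial$ acts as $\partial_i$ times a power of $\zeta$, so its contribution to $G$ is exact. The filtration is finite in each position. Hence $G$ is a model.

The generators of $G$ correspond to vectors $(k_i)_{i\in J}$ whose sum is congruent to $0$ or $r$ modulo $N$. Those with all $k_i<N$ have degree $\sum k_i$ and contribute $N^{|J|-1}q_{J,r}$ to the diagram. For $i\in T$, adding $N$ to $k_i$ multiplies a contribution by $\xi_i$. So the diagram of $G$ is $N^{|J|-1}q_{J,r}/D_T$.
\end{proof}

\begin{lemma}\label{lem:span}
The admissible polynomials span $\fa$ over $\QQ$.
\end{lemma}

\begin{proof}
Their span is an ideal, and it lies in $\fa$ by Lemmas~\ref{lem:equations} and~\ref{lem:transfer}. If $d_i=2$, then $1$ is $\{i\}$-admissible: use the resolutions of $R_{\{i\}}$ and of $\kk$. If $d_i\geq3$, then $q_{\{i\},1}=1+st$ and $q_{\{i\},2}=1+st^2$ are $\{i\}$-admissible, and they generate $\fm$. Taking products, we see that the span contains $\fm^{c'}$. This equals $\fa$ when $c'\leq1$.

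Suppose that $c'\geq2$, and let $J=\{i\mid d_i\geq3\}$. Then $q_{J,1}$ is admissible, so $q_{J,1}=(1+s)h+(1-t)^{c'}h'$ for some $h,h'\in A$. Since $N\neq2$, the elements $1+st$ and $1-s^2t^N$ are linearly independent in $\fm/\fm^2$. The congruence in Lemma~\ref{lem:Ncomplex} now shows that $q_{J,1}\notin\fm^2$, so $h\notin\fm$. Thus $h$ is a unit modulo $\fm^{c'}$, and the span contains $1+s$.
\end{proof}

For $0<r<a$ we fix the admissible polynomial
\[
q_r:=\begin{cases}q_{[c],r}&\text{if }a\geq3,\\ 2^{1-c'}(1+st)^{c'}&\text{if }a=2.\end{cases}
\]
It satisfies $[q_r]=[1+st^r]$, and its monomials have the same lower weights as those of $1+st^r$.

\section{Decomposing a tail}\label{sec:decomp}

Let $\MM$ be the space of column-finite arrays that are invariant under multiplication by $\xi_1$ and whose columns all have the same sum. Then $\MM=\{[p]\mid p\in\fm\}$. For $a\geq 3$ this is because $p(-1,1)$ is the difference between the even and the odd column sums of $[p]$. For $a=2$ it is because $\fm+(1-st)=A$. In both cases $[p]\in\MM$ for all $p\in\fa$.

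For $w\in\MM$, set
\[
\eta_{i,k}(w):=\sum_{j\leq k}w_{i,j}-\sum_{j\leq k+1}w_{i+1,j}=\sum_{j>k+1}w_{i+1,j}-\sum_{j>k}w_{i,j}.
\]
For fixed $i$, this vanishes when $|k|\gg0$. A \defi{bar} is an array $t^j[1+st^r]$ with $0<r<a$. On this bar,
\begin{equation}\label{eq:bar}
\eta_{0,k}=1\ \text{ for }j\leq k\leq j+r-2,\qquad \eta_{1,k}=1\ \text{ for }j+r\leq k\leq j+a-2,
\end{equation}
and these functionals vanish for all other $k$. Given an integer $g>0$, we write
\[
\overline w_{i,k}:=\sum_{\nu\in\ZZ}w_{i,k+g\nu},\qquad \overline\eta_{i,k}(w):=\sum_{\nu\in\ZZ}\eta_{i,k+g\nu}(w).
\]
For $g=0$ we put $\overline w=w$ and $\overline\eta=\eta$. The case $g=0$ of the next lemma is the periodic form of the description of the cone over $\kk[x]/(x^a)$ in \cite[Theorem~3.4]{BBEG}. We need the case $g>0$ as well.

\begin{lemma}\label{lem:matching}
Let $g\geq0$ and $w\in\MM$. If all $\overline w_{i,k}$ and $\overline\eta_{i,k}(w)$ are nonnegative, then $w$ is congruent modulo $(1-t^g)\MM$ to a nonnegative rational combination of bars.
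\end{lemma}

\begin{proof}
It suffices to find such a combination with the same $\overline w$ and the same numbers $\overline\eta_{0,k}$. This is clear for $g=0$. For $g>0$, the difference then has the form $(1-t^g)w'$ with $w'$ column-finite and $\xi_1$-invariant. The sum defining $\overline\eta_{0,k}((1-t^g)w')$ telescopes to the difference of the column sums of $w'$. It vanishes, so $w'\in\MM$.

The definitions and the relation $w_{2,j}=w_{0,j-a}$ give
\begin{equation}\label{eq:window}
\overline\eta_{0,k}+\overline\eta_{1,k+1}=\sum_{k+2-a<j\leq k}\overline w_{0,j}.
\end{equation}
If $\overline w=0$, then \eqref{eq:window} forces $\overline\eta=0$, and we are done. Otherwise choose $U_0\colon\ZZ\to\QQ$ with $U_0(k)-U_0(k-1)=\overline w_{0,k}$, and set $U_1(k+1):=U_0(k)-\overline\eta_{0,k}$. Then $U_1(k)-U_1(k-1)=\overline w_{1,k}$. Both functions are nondecreasing, and they have the same limits at $\pm\infty$. By \eqref{eq:window},
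\[
U_0(k+2-a)\leq U_1(k+1)\leq U_0(k).
\]

Let $\theta_{j,j'}$ be the length of $[U_0(j-1),U_0(j)]\cap[U_1(j'-1),U_1(j')]$. If $\theta_{j,j'}>0$, then
\[
U_1(j')>U_0(j-1)\geq U_1(j)\quad\text{and}\quad U_1(j'-1)<U_0(j)\leq U_1(j+a-1),
\]
so $0<j'-j<a$. Moreover,
\[
\sum_{j'}\theta_{j,j'}=\overline w_{0,j},\qquad
\sum_{j}\theta_{j,j'}=\overline w_{1,j'},\qquad
\sum_{j\leq k,\ j'>k+1}\theta_{j,j'}=U_0(k)-U_1(k+1)=\overline\eta_{0,k},
\]
and $\theta_{j+g,j'+g}=\theta_{j,j'}$. By \eqref{eq:bar}, the combination $\sum\theta_{j,j'}[t^j+st^{j'}]$ has the required properties, where $j$ runs over $\ZZ$ if $g=0$ and over $0\leq j<g$ otherwise.
\end{proof}

For the next two lemmas we assume that $a<b$. Put $g:=\gcd(d_i-a\mid i\notin I_-)$ and
\[
\fb:=(1-\xi_1,\dots,1-\xi_c)=(1-\xi_1,\,1-t^g).
\]
The product in \eqref{eq:edge} is a power series in $t^g$. By Schur's classical estimate, its coefficient of $t^{g\nu}$ is asymptotic to a positive multiple of $\nu^{\ell-1}$. So there is $\kappa'>0$ such that, for $v=p/D\in\WW$ and $w=[p]$,
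\begin{equation}\label{eq:limit}
\lim_{\nu\to\infty}\frac{v^-_{i,k+g\nu}}{\nu^{\ell-1}}=\kappa'\,\overline w_{i,k},
\qquad
\lim_{\nu\to\infty}\frac{\gamma^-_{i,k+g\nu}(v)}{\nu^{\ell-1}}=\kappa'\,\overline\eta_{i,k}(w).
\end{equation}
By periodicity, \eqref{eq:limit} defines only finitely many linear functions of $v$. We call them the \defi{leading coefficients} of $v$. They are nonnegative on $F$. A tail is strict at infinity exactly when they are all positive, except that the $\overline\eta_{i,k}$ vanish identically when $a=2$.

\begin{lemma}\label{lem:leading}
Let $a<b$. If the leading coefficients of $p/D\in\WW$ are nonnegative, then there is an admissible $p_1$ with $p-p_1\in\fb\fa+(D)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:matching}, there is a nonnegative combination $p_1$ of the polynomials $t^jq_r$ such that $p':=p-p_1$ satisfies $[p']\in(1-t^g)\MM$. The kernel of $p\mapsto[p]$ is the ideal $(1-\xi_1)$. Hence $p'\in\fa$ and
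\[
p'=(1-\xi_1)h+(1-t^g)h'\qquad\text{with }h\in A,\ h'\in\fm .
\]
We check locally that $p'\in\fb\fa+(D)$. Away from $\fm$, the ideal $\fa$ is the unit ideal and $p'\in\fb$. If $a=2$, then $\fb$ is the unit ideal at $\fm$ and $p'\in\fa$.

It remains to localize at $\fm$ when $a\geq3$. Here $c'=c\geq2$, and $\fb$ becomes $\fm$. Setting $s=-1$ in the formula for $p'$ shows that $h\in\fm$, so $p'\in\fm^2$. Thus both $p'$ and $D$ lie in
\[
\fa\cap\fm^2=(1+s)\fm+\bigl((1-t)^c\bigr).
\]
Since $D(-1,t)$ vanishes to order exactly $c$ at $t=1$, this ideal is locally equal to $(1+s)\fm+(D)$, which is contained in $\fb\fa+(D)$.
\end{proof}

Let $\WW_\pm\subseteq\WW$ consist of the tails that can be written with denominator $D_{I_\pm}$. For $y\in\WW_-$ we have $y^-\in\MM$, and $y^+=0$ if $a<b$. Say that a tail has \defi{lower order} at least $\lambda$ if it has only finitely many nonzero entries in each lower weight less than $\lambda$. \defi{Upper order} is defined in the same way.

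\begin{lemma}\label{lem:interior}
Let $a<b$ and $v\in F$. Assume that $v$ is strict at infinity or that $c=2$. Then
\[
v=x+y_-+y_+\qquad\text{with }x\in\Bt(R)\text{ and }y_\pm\in\WW_\pm\cap F .
\]
If $v$ has lower and upper order at least $\lambda$, we can arrange that $y_-$ has lower order at least $\lambda$ and $y_+$ has upper order at least $\lambda$.
\end{lemma}

\begin{proof}
We use the boxes and box series of Appendix~\ref{sec:boxes}. By Lemma~\ref{lem:transfer}, an admissible polynomial times a box series lies in $\Bt(R)$. We first show that
\begin{equation}\label{eq:first}
v=X+Y_-+Y_+,
\end{equation}
where $X$ is a finite sum of such products and $Y_\pm\in\WW_\pm$. If $c=2$, this follows from Lemma~\ref{lem:leading}, because then $\fb\fa/D\subseteq\WW_-+\WW_+$.

Suppose that $v$ is strict at infinity. The group $\Gamma$ generated by the $\xi_i$ has finite index in the group of all Laurent monomials. So by Lemma~\ref{lem:span}, some finite set $Q$ of admissible polynomials generates $\fa$ as a $\QQ[\Gamma]$-module. For small rational $\varepsilon>0$, the leading coefficients of $v-\varepsilon\sum_{q\in Q}q/D$ are nonnegative. Lemma~\ref{lem:leading} then gives
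\[
v=\frac{p_1}D+\sum_{q\in Q}q\Bigl(\frac\varepsilon D+Z_q\Bigr),
\]
where each $Z_q$ is a rational combination of series $\mu/D_{[c]\setminus\{i\}}$ with $\mu\in\Gamma$. Divide $\varepsilon/D$ evenly among the terms of $Z_q$, and apply Lemma~\ref{lem:packing} to each. This yields \eqref{eq:first}.

The terms $Y_\pm$ need not satisfy the inequalities, so we move part of $X$ into them. For an integer $L$, put
\[
P_\pm:=\{\alpha\in\NN^c\mid\alpha_i<L\text{ for all }i\notin I_\pm\}.
\]
The set $P_-\cap P_+$ is finite and does not affect tails. Intersecting each box in $X$ with $P_-$, with $P_+$, and with the complement of their union gives
\[
X=X_-+X_++x .
\]
All three summands lie in $\Bt(R)$, and $X_\pm\in\WW_\pm$. There is a constant $L_0$, independent of $L$, such that all monomials of $x$ have lower and upper weight at least $L-L_0$. Set $y_\pm:=X_\pm+Y_\pm$.

We claim that $y_-\in F$ for $L\gg0$. Its upper edge is zero. Let $\phi$ be either the entry $(i,k)$ of the lower edge or the functional $\gamma^-_{i,k}$. It involves only lower weights at most $2k-ai$, and it vanishes on $\WW_+$. There are two cases.
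\begin{itemize}
\item If $2k-ai<L-L_0$, then $\phi(x)=0$, so $\phi(y_-)=\phi(v)\geq0$.
\item The lower edge of $Y_-$ is a fixed element of $\MM$, so $\phi(Y_-)=0$ once $2k-ai$ exceeds a constant independent of $L$. In that range, $\phi(y_-)=\phi(X_-)\geq0$ by Lemma~\ref{lem:inequalities}.
\end{itemize}
For $L\gg0$ these cases cover all $(i,k)$. The argument for $y_+$ is the same, with upper weights.

Finally, $y_+$ has only finitely many entries in each lower weight. So $y_-=v-x-y_+$ has lower order at least $\lambda$ as soon as $L-L_0\geq\lambda$, and similarly for $y_+$.
\end{proof}

We now treat the edges, and we again allow $a=b$. Let $\WW'_-\subseteq\WW_-$ consist of the tails that can be written with denominator $(1-\xi_1)^{m_--1}$, and define $\WW'_+$ using $(1-\xi_c)^{m_+-1}$. Note that $\WW'_\pm=0$ when $m_\pm=1$.

\begin{lemma}\label{lem:edges}
\leavevmode
\begin{enumerate}
\item Every $y\in\WW_-\cap F$ can be written as $x+z$ with $x\in\Bt(R)$ and $z\in\WW'_-$. If $y$ has lower order at least $\lambda$, then so does $z$.
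\item For every $z\in\WW'_-$ there is $v_0\in\Bt(R)$ with $v_0+\QQ z\subseteq\Bt(R)$.
\item If $a<b$, then for each $\lambda$ a single $v_0$ works in \textup{(2)} for all $z$ of lower order at least $\lambda$.
\end{enumerate}
When $a<b$, the same statements hold for $\WW_+$ and upper orders.
\end{lemma}

\begin{proof}
Put $m=m_-$. For (1), write $y=p/D_{I_-}$. Then $y^-=\kappa[p]$, so Lemma~\ref{lem:matching} with $g=0$ gives $[p]=\sum\theta_{j,r}\,t^j[1+st^r]$ with $\theta_{j,r}\geq0$. Take $x=\sum\theta_{j,r}\,t^jq_r/D_{I_-}$. The numerator of $y-x$ is divisible by $1-\xi_1$, so $y-x\in\WW'_-$. Every lower weight that occurs in $x$ also occurs in $y^-$, which gives the statement on orders.

For (2), write $z=p/D_T$ with $T\subseteq I_-$ and $|T|=m-1$. Since $z\in\WW$, the order of $p(-1,t)$ at $t=1$ is at least that of $D_T(-1,t)$. As $A/\fa=\QQ[t]/(1-t)^{c'}$, this means that $p\in\fa+(D_T)$. By Lemma~\ref{lem:span}, the tail $z$ is therefore a rational combination of tails $q/(1-\xi_1)^{m-1}$, with $q$ in a finite set $Q$ of admissible polynomials. Put $v_0=\sum_{q\in Q}q/D$. The series $1/D$ is the sum of $1/(1-\xi_1)^m$ and finitely many box series, so Lemma~\ref{lem:onevariable} shows that $v_0+\QQ z\subseteq\Bt(R)$.

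For (3), grade $A/(1-\xi_1)^{m-1}$ by lower weight. Its graded pieces are finite-dimensional, and $\xi_c$ is a unit of positive weight. So its part of weight at least $\lambda$ is finitely generated over $\QQ[\xi_c]$. Hence the same is true of the submodule formed by the $z\in\WW'_-$ of lower order at least $\lambda$. Choose a finite set $Q$ as in (2) that works for a set of generators, and put $v_0=\sum_{q\in Q}q/D$. Every $z$ in question is then a rational combination of the tails
\[
q\,\xi_c^k/(1-\xi_1)^{m-1},\qquad q\in Q,\ k\geq0 .
\]
For any $K$, the series $1/D$ is the sum of the series $\xi_c^k/(1-\xi_1)^m$ for $0\leq k\leq K$ and of finitely many other box series. Applying Lemma~\ref{lem:onevariable} for each $q$ and $k$ gives $v_0+\QQ z\subseteq\Bt(R)$.

For the upper edge, exchange $\xi_1$ with $\xi_c$ and $a$ with $b$. In (1), use $q_{I_+,r}/D_{I_+}$ for $0<r<b$, and note that $\gamma^+_{i,k}$ is given by the second expression for $\eta_{i,k}$.
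\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Here $a<b$ and $m_\pm=1$. In either case of the theorem, Lemma~\ref{lem:interior} gives $v=x+y_-+y_+$ with $x\in\Bt(R)$. Since $\WW'_\pm=0$, Lemma~\ref{lem:edges}(1) shows that $y_\pm\in\Bt(R)$, so $v\in\Bt(R)$. The reverse inclusion in (2) is Lemma~\ref{lem:inequalities}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
The statement about the span follows from Lemmas~\ref{lem:equations}, \ref{lem:transfer}, and~\ref{lem:span}. That (2) implies (1) follows from Lemma~\ref{lem:inequalities} on letting $\varepsilon\to0$.

Now let $v\in F$. If $a=b$, then $\WW=\WW_-$, and (2) follows from Lemma~\ref{lem:edges}(1) and (2). So suppose that $a<b$. By \eqref{eq:bar} and \eqref{eq:limit}, the tail
\[
\sigma:=\sum_{0\leq j<g}\ \sum_{0<r<a}t^jq_r/D\ \in\ \Bt(R)
\]
is strict at infinity. Choose $\lambda$ so that $v$ and $\sigma$ have lower and upper order at least $\lambda$. Let $v_1$ and $v_2$ be the elements that Lemma~\ref{lem:edges}(3) provides for this $\lambda$ at the two edges.

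For every rational $\varepsilon>0$, the tail $v+\varepsilon\sigma$ lies in $F$ and is strict at infinity. By Lemmas~\ref{lem:interior} and~\ref{lem:edges}(1),
\[
v+\varepsilon\sigma=x+z_-+z_+,
\]
where $x\in\Bt(R)$, $z_-\in\WW'_-$ has lower order at least $\lambda$, and $z_+\in\WW'_+$ has upper order at least $\lambda$. Therefore
\[
v+\varepsilon(\sigma+v_1+v_2)=x+\varepsilon(v_1+\varepsilon^{-1}z_-)+\varepsilon(v_2+\varepsilon^{-1}z_+)\in\Bt(R).\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $R$ be defined by a cubic and a quartic, so that $D=(1-s^2t^3)(1-s^2t^4)$. In two variables the residue field has diagram $(1+st)^2/D$. We ask for which $\theta\in\QQ$ the tail
\[
v=\frac pD,\qquad p=(1+st)^2+\theta(1+s),
\]
lies in $\Bt(R)$. It lies in $\WW$ for all $\theta$, and its entries are nonnegative for all $\theta\geq0$. By \eqref{eq:edge}, $v^-_{1,0}=\theta$ and $\gamma^-_{0,-1}(v)=1-\theta$, so we need $0\leq\theta\leq1$. For $\theta=1$ we have
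\begin{align*}
p&\equiv t^{-1}(1+st)+2(1+st)\pmod{1-s^2t^3},\\
p&\equiv t^{-2}(1+st^2)+2(1+st)\pmod{1-s^2t^4}.
\end{align*}
Both edges are then sums of bars, so $v\in F$. By Theorem~\ref{thm:exact} and convexity, $v\in\Bt(R)$ exactly when $0\leq\theta\leq1$.
\end{example}

\begin{example}\label{ex:middle}
Suppose that $a<d_i<b$ for some $i$. The tail $z=(1+st)/(1-\xi_i)$ lies in $\WW$, and both of its edges vanish. So $-z\in F$. It has infinitely many negative entries, so it is not in $\Bt(R)$. Thus the perturbation in Theorem~\ref{thm:closure} and the strictness in Theorem~\ref{thm:exact}(1) cannot be omitted in general.

Now take the degrees $(3,4,5)$ and $v=(1+st)^3/D\in\Bt(R)$. Here $g=1$, and $w=[(1+st)^3]$ has $\overline w_{i,k}=4$ and $\overline\eta_{i,k}=2$ for all $i$ and $k$. So $v$ is strict at infinity. By Theorem~\ref{thm:exact}, the tail $v+hz$ lies in $\Bt(R)$ for every $h\in A$, whatever the signs and sizes of its coefficients.
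\end{example}

\appendix
\section{Boxes}\label{sec:boxes}

A \defi{box} is a subset of $\NN^c$ of the form $\alpha+\NN^T$, with $\alpha\in\NN^c$ and $T\subseteq[c]$. These are the pieces that appear in Stanley decompositions of monomial ideals. The corresponding \defi{box series} is $\xi^\alpha/D_T$, which is the sum of $\xi^{\alpha'}$ over all points $\alpha'$ of the box. The finite disjoint unions of boxes are exactly the Boolean combinations of the sets $\{\alpha\mid\alpha_i\geq k\}$. In particular, they are closed under intersections and complements.

\begin{lemma}\label{lem:packing}
Let $a<b$, let $i\in[c]$ and $\theta\in\QQ$, and let $\mu$ lie in the group generated by $\xi_1,\dots,\xi_c$. Then
\[
\frac1D+\frac{\theta\mu}{D_{[c]\setminus\{i\}}}
\]
is the sum of a nonnegative rational combination of box series and an element of $A/D_{I_-}+A/D_{I_+}$. Here $A/D_T$ denotes the set of fractions $p/D_T$ with $p\in A$.
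\end{lemma}

\begin{proof}
Call $T\subseteq[c]\setminus\{i\}$ \defi{movable} if it is contained in neither $I_-$ nor $I_+$. The bidegree of $\prod_{j\in T}\xi_j$ then lies in the interior of the plane cone spanned by the bidegrees of $\xi_1,\dots,\xi_c$. So it is a rational combination of all of them with strictly positive coefficients. Clearing denominators gives $\omega\in\ZZ^c$ with $\xi^\omega=1$ and $\omega_j>0$ for all $j\notin T$. By adding multiples of $\omega$ to an exponent vector of $\mu$, we obtain vectors $\omega'\in\ZZ^c$ such that $\xi^{\omega'}=\mu$, such that $\omega'_j\geq0$ for $j\notin T$, and such that $\omega'_i$ is as large as we like.

Fix an integer $K>|\theta|$. Choose such vectors $\omega(T,1),\dots,\omega(T,K)$ for each movable $T$, in such a way that all the chosen vectors have distinct $i$th coordinates. Let $L$ exceed the absolute values of all their entries. Partition $\{\alpha\in\NN^c\mid\alpha_i=0\}$ into the sets
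\[
Z_T:=\{\alpha\mid\alpha_i=0,\text{ and }\alpha_j\geq L\text{ exactly when }j\in T\},\qquad T\subseteq[c]\setminus\{i\}.
\]
The generating series $H_T$ of $Z_T$ has denominator $D_T$, and $\sum_TH_T=1/D_{[c]\setminus\{i\}}$.

For movable $T$, the translates $Z_T+\omega(T,k)$ lie in $\NN^c$. They are pairwise disjoint, because their $i$th coordinates differ. Each is a finite union of boxes with generating series $\mu H_T$. Let $H$ be the generating series of the complement of their union. Then
\[
\frac1D+\frac{\theta\mu}{D_{[c]\setminus\{i\}}}
=H+(K+\theta)\sum_{T\text{ movable}}\mu H_T+\theta\sum_{T\text{ not movable}}\mu H_T,
\]
which has the required form.
\end{proof}

\begin{lemma}\label{lem:onevariable}
Let $m\geq1$, and let $h\in\QQ[\xi]$ satisfy $h(1)>0$. Modulo polynomials, $h/(1-\xi)^m$ is a positive rational combination of series $\xi^\alpha/(1-\xi)^j$ with $\alpha\geq0$ and $1\leq j\leq m$. In particular, this holds for $(1-\xi)^{-m}+\theta(1-\xi)^{1-m}$, for every $\theta\in\QQ$.
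\end{lemma}

\begin{proof}
Write $h-h(1)\xi^\alpha=(1-\xi)h_1$. If $m=1$, we are done. Otherwise $h_1(1)=\alpha h(1)-h'(1)$ is positive for $\alpha\gg0$, and we apply induction to $h_1/(1-\xi)^{m-1}$.
\end{proof}

\end{document}
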